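# Stochastic Newton–Raphson and Zap Q-Learning in Order-Convex Problems: An Exact Step-Size Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic Newton–Raphson (Ruppert, 1985) and its two-timescale form, Zap (Devraj & Meyn, 2017), look for the root of a noisy map while averaging samples of its Jacobian. Devraj and Meyn left their stability for nonlinear maps open. We settle it for order-convex maps, the classical setting for global convergence of Newton's method. The iterates converge almost surely as soon as the Jacobian is updated at least as fast as the parameter. No projection, regularization or boundedness assumption is needed, and coordinates may be sampled adaptively. This covers Zap Q-learning with ε-greedy exploration, and with linear features in low-rank Markov decision processes. The threshold is exact: every smaller ratio of step sizes admits a divergent example. Without convexity, no constant ratio suffices. The proof adapts the one-sided estimate used by Baudin & Laraki (2022) for fictitious play in identical interest stochastic games.

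## 1. Introduction

*Finding the root of a map known only through noisy samples* is the basic task of stochastic approximation, and Q-learning is a prominent instance. The best asymptotic covariance is obtained by multiplying each step by the inverse Jacobian. *Learning this Jacobian along the way* is much less understood, because its running average mixes linearizations taken at outdated parameters.

The usual remedy is to average the Jacobian on a faster timescale. This gives the Zap algorithms of Devraj & Meyn (2017), who state in their Section 2.3.1 that the general stability analysis is open for both the one-timescale and the two-timescale recursions. Later results keep the separation of timescales and require the training input to be independent of the parameter (Chen et al., 2020; Meyn, 2023). How fast must the Jacobian be learned?

Our answer comes from learning in games. Baudin & Laraki (2022) analyze fictitious play in identical interest stochastic games without separating timescales. They follow the gap between the payoff of the averaged strategy and the estimated continuation value. Best responses can only raise this gap, so its negative part is summable. The values then increase up to a summable error, and hence converge.

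A tangent to the Bellman operator is the operator of a greedy policy, so averaging tangents is a form of fictitious play. For a general convex map, the average of past tangents plays the part of the averaged strategy, and convexity replaces the best-response inequality. The resulting improvement term is multiplied by the difference of the two step sizes. This is the source of the threshold.

**Contributions.**

- We prove global almost sure convergence in order-convex problems whenever the Jacobian step is at least the parameter step.
- We deduce convergence of unregularized Zap Q-learning under adaptive exploration, and in low-rank Markov decision processes (MDPs) on arbitrary state spaces.
- We show that every constant ratio below one can diverge, and that every constant ratio can fail once convexity is dropped.

**Outline.** Section 2 sets up the problem and Section 3 reviews earlier results. Section 4 contains the convergence theorem. Section 5 discusses the mean dynamics and Section 6 gives the discrete-time counterexamples. Complete proofs are in the appendices.

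## 2. Background

**Order-convex problems.** Split $\mathbb R^d=\prod_{j\in I}\mathbb R^{d_j}$ into blocks, and let $\Pi_j$ be the projection on block $j$. A single block is allowed. Norms are Euclidean.

**Definition 2.1.** A continuous map $F:\mathbb R^d\to\mathbb R^d$ with a root $\theta^*$ is *order-convex* if there are a closed convex cone $K$ with $K\cap(-K)=\{0\}$, a product $L=\prod_jL_j$ of closed convex cones, and a compact set $\mathcal A$ of invertible matrices such that:

- (a) $A+t\,\Pi_j(A'-A)\in\mathcal A$ for all $A,A'\in\mathcal A$, $j\in I$ and $t\in[0,1]$;
- (b) $-A^{-1}L\subseteq K$ for all $A\in\mathcal A$;
- (c) at every $\theta$, the map has a *subgradient* $J\in\mathcal A$, meaning that $F(\theta')-F(\theta)-J(\theta'-\theta)\in L$ for all $\theta'$.

The root is unique. Indeed, (b) and (c) show that the difference of two roots belongs to both $K$ and $-K$.

**Observations.** Let $\mathcal F_n$ be the information at step $n$. It determines the parameter $\theta_n$, a block $j_n$ chosen by any rule, and a subgradient $J_n\in\mathcal A$ at $\theta_n$. Write $P_n=\Pi_{j_n}$. The learner observes a vector $f_{n+1}=P_nf_{n+1}$ and a matrix $A_{n+1}=P_nA_{n+1}$ with

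$$\mathbb E[f_{n+1}\mid\mathcal F_n]=P_nF(\theta_n),\qquad \mathbb E[A_{n+1}\mid\mathcal F_n]=P_nJ_n .$$

We assume $\mathbb E[\|f_{n+1}\|^2\mid\mathcal F_n]\le C(1+\|\theta_n\|)^2$ and $\|A_{n+1}\|\le C$.

**Q-learning.** Consider an MDP with finitely many actions, discount factor $\gamma\in(0,1)$, rewards with bounded second moments and optimal action-value function $Q^*$. Given features $\psi$, put $Q_n=\psi^\top\theta_n$, and let $\phi_n$ be any greedy policy for $Q_n$. A sampled state-action pair $z_n$ yields a reward $R_{n+1}$ and a next state $s_{n+1}$. With $z'=(s_{n+1},\phi_n(s_{n+1}))$, the observations are

$$f_{n+1}=\psi(z_n)\big(R_{n+1}+\gamma Q_n(z')-Q_n(z_n)\big),\qquad A_{n+1}=\psi(z_n)\big(\gamma\psi(z')-\psi(z_n)\big)^\top .$$

In the tabular case, $\psi(z)$ is the unit vector $e_z$ and each pair is a block.

## 3. Related Work

**Newton's method.** The deterministic method converges globally for convex maps with inverse-monotone Jacobians (Ortega & Rheinboldt, 1970, Section 13.3). Definition 2.1 is a uniform version of these hypotheses. Puterman & Brumelle (1979) studied policy iteration from this viewpoint.

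**Zap algorithms.** Devraj & Meyn (2017, Theorem 3.4) prove convergence of tabular two-timescale Zap Q-learning. They assume a stationary input, a unique optimal policy, and a condition (Q3) on the switches of the greedy policy. For one timescale they need conditions that they describe as far more restrictive, and Meyn (2023) reports that no theory is available.

Chen et al. (2020) remove (Q3) by regularizing the inverse, and use convexity to identify the averaged matrix as an approximate subgradient. They require two timescales and bounded iterates, which they verify under further conditions. They note that their assumptions exclude ε-greedy exploration. Their theorem allows nonlinear approximation, so ours does not contain it.

**One-sided estimates.** Our argument is modeled on Baudin & Laraki (2022), including its direct treatment of discrete time. A related one-sided bound on the Bellman residual appears in Tsitsiklis (2002).

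**Cycling.** Update orders that defeat asynchronous policy iteration go back to Williams & Baird (1993). Cycles of strategy improvement in games are due to Condon (1993). The example in Theorem 6.2 realizes the cyclic orientation of the cube known from linear complementarity (Stickney & Watson, 1978; Morris, 2002).

## 4. Discrete Time: Convergence of Zap Procedures

**The procedure.** Start from any $\theta_0$ and $\hat A_0$. With $\dagger$ denoting the pseudo-inverse, set

$$\left\{\begin{aligned}\hat A_{n+1}&=\hat A_n+\beta_n(A_{n+1}-\hat A_n)\\ \theta_{n+1}&=\theta_n-\alpha_n\hat A_{n+1}^{\dagger}f_{n+1}.\end{aligned}\right.\tag{ZAP}$$

**Update steps.** As is standard, $\alpha_n=1/(n+n_0)$ with $n_0\ge2$. We suppose that

$$\begin{gathered}0<\beta_n<1,\qquad \beta_n=O(n^{-\rho})\text{ for some }\rho\in(0,1],\\ \beta_n/\alpha_n\text{ is nondecreasing and eventually at least }1.\end{gathered}\tag{H1}$$

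This includes stochastic Newton–Raphson ($\beta_n=\alpha_n$), every constant ratio above one, and the two-timescale choice $\beta_n=\alpha_n^\rho$.

**Empirical frequencies.** Put $w_0^j=1/|I|$ and $w^j_{n+1}=w^j_n+\beta_n(1_{j_n=j}-w^j_n)$. Our only requirement on sampling is

$$\inf_{n,j}w_n^j>0.\tag{H2}$$

It always holds when there is one block.

**Theorem 4.1 (Convergence of ZAP in order-convex problems).** *Let $F$ be order-convex and assume (H1). Almost surely on the event (H2), $\theta_n\to\theta^*$.*

*Sketch of proof.* Let $\ell_n$ be the running average of the tangents at past iterates, and let $h_n=\ell_n(\theta_n)$. Convexity gives $F(\theta_n)-h_n\in L$. With one block, and up to noise,

$$h_{n+1}=(1-\alpha_n)h_n+(\beta_n-\alpha_n)\big(F(\theta_n)-h_n\big).$$

The last term lies in $L$, so the distance from $h_n$ to $L$ is summable against $\alpha_n$. By (b), the iterates increase in the order of $K$ up to a summable error. Convexity also bounds them above by $\theta^*$, up to the same error. This yields boundedness and convergence together. Appendix A has the complete proof. ∎

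**Corollary 4.2 (Convergence of Zap Q-learning under adaptive exploration).** *In a finite MDP with tabular features, under (H1), $Q_n\to Q^*$ almost surely on the event (H2). If $\beta_n$ is a constant multiple of $\alpha_n^\rho$, then (H2) holds almost surely under ε-greedy exploration of a communicating MDP. It also holds for any stationary policy under which the pairs form an irreducible chain.*

The optimal policy need not be unique. When it is, the greedy policy is eventually constant, so condition (Q3) of Devraj and Meyn holds automatically.

An MDP on a measurable state space is *low-rank*, or linear (Jin et al., 2020), if $\psi$ is bounded, the mean reward is $\psi(z)^\top\theta_r$, and $P(ds'\mid z)=\psi(z)^\top\mu(ds')$ for a vector $\mu$ of finite signed measures.

**Corollary 4.3 (Convergence of Zap Q-learning in low-rank MDPs).** *Suppose that the pairs $z_n$ are drawn independently from a fixed law and that $\Sigma=\mathbb E[\psi\psi^\top]$ is invertible. Under (H1), $Q_n\to Q^*$ uniformly, almost surely.*

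Both corollaries are proved in Appendix B.

## 5. Continuous Time: Newton Flow with a Lagging Jacobian

Take one block and $\beta_n=\eta\alpha_n$. For a smooth map, the mean dynamics of (ZAP) is

$$\dot A=\eta\,(DF(\theta)-A),\qquad A\dot\theta=-F(\theta).\tag{NF}$$

The gap satisfies $\dot h=-h+(\eta-1)(F(\theta)-h)$. In an order-convex problem with $\eta\ge1$, its distance to $L$ therefore decays at least like $e^{-t}$.

Strong monotonicity makes both $\dot\theta=F(\theta)$ and the exact Newton flow globally stable. It cannot replace convexity here.

**Proposition 5.1 (Periodic solutions for strongly monotone maps).** *For every $\eta>0$ there is a smooth Lipschitz map $F$ on $\mathbb R^2$, with $-F$ strongly monotone, for which (NF) has a nonconstant periodic solution.*

*Proof.* Identify $\mathbb R^2$ with $\mathbb C$ and let $F(\theta)=-\theta\varphi(s)$, where $s=|\theta|^2$. Then

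$$DF(\theta)v=-(\varphi+s\varphi')v-\varphi'\theta^2\bar v.$$

Put $\omega=\sqrt{\eta/2}$ and $\xi=(1+i\omega)(\eta+2i\omega)/(2\omega^2)$, which is purely imaginary. Let $\varphi(1)=1-\xi$ and $u=\xi(1-\xi)$. Define $\varphi$ by $s\varphi'(s)=u\chi(s)$, where $\chi$ is a smooth bump with values in $[0,1]$ and $\chi(1)=1$.

The quantity $\operatorname{Re}(\varphi(1)+\chi u)-\chi|u|$ is affine in $\chi$. It equals $1$ at $\chi=0$, and $1+|\xi|^2-|\xi|\sqrt{1+|\xi|^2}>0$ at $\chi=1$. For a narrow bump, $\operatorname{Re}(\varphi+s\varphi')-|s\varphi'|$ is thus bounded below by a positive constant. This gives strong monotonicity.

Let $q=\eta u/(\eta+2i\omega)$, $\theta(t)=e^{i\omega t}$ and $A(t)v=-(\varphi(1)+u)v-q\theta(t)^2\bar v$. This map is invertible because $|q|<|u|<|\varphi(1)+u|$. The two equations of (NF) reduce to $2i\omega q=\eta(u-q)$ and $i\omega(q-u-\varphi(1))=\varphi(1)$. Both hold by the choice of $q$ and $\xi$. ∎

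## 6. Sharpness of the Hypotheses

**A slower Jacobian.** If $\beta_n<\alpha_n$, the parameter runs ahead of the averaged model. The excess acts as a fictitious reward, which a loop in the MDP can amplify.

**Theorem 6.1 (Divergence below the threshold).** *Let $\beta_n=\eta\alpha_n$ with $0<\eta<1$. There is a deterministic five-state MDP with zero rewards such that, for every large $n_0$, tabular Zap Q-learning is unbounded for some initial condition and some deterministic sequence of sampled pairs satisfying (H2).*

Thus, among the steps $\beta_n=\eta\alpha_n^\rho$ with $0<\rho\le1$, convergence is guaranteed exactly when $\rho<1$ or $\eta\ge1$.

**Zero-sum games.** With $\gamma=9/10$, consider the Shapley equation of a turn-based game:

$$\begin{aligned}F_1(\theta)&=\max\{3,\ \gamma\theta_2\}-\theta_1,\\ F_2(\theta)&=\max\{0,\ 1+\gamma\theta_3\}-\theta_2,\\ F_3(\theta)&=\min\{\gamma\theta_2,\ -2+\gamma\theta_1\}-\theta_3.\end{aligned}\tag{G}$$

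Each coordinate is a block, and $J_n$ is the Jacobian of the active pieces. The map has a unique root, and conditions (a) and (b) hold as in the tabular case. Only convexity fails.

**Theorem 6.2 (Cycling without convexity).** *Let $\beta_n=\eta\alpha_n$ with any $\eta>0$. For every large $n_0$, noise-free (ZAP) applied to (G) fails to converge for some initial condition and some deterministic sequence of blocks satisfying (H2).*

Both theorems are proved in Appendix C.

## 7. Conclusion

In order-convex problems, a stochastic Newton method needs no separation of timescales: the Jacobian only has to keep pace with the parameter. Neither this condition nor convexity can be dropped.

Two limitations remain. The discrete counterexamples use a simulator with time-varying sampling frequencies, and we do not know whether ratios below one can fail under stationary sampling. Also, Corollary 4.3 assumes independent samples. Along a trajectory, the greedy policy may be correlated with the current features, and our argument no longer controls the averaged matrix.

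## A. Convergence of ZAP in Order-Convex Problems

It suffices to work on the event $\{\inf_{n,j}w_n^j\ge\varepsilon\}$ for a fixed $\varepsilon>0$. Constants may depend on the sample path. Define

$$W_n=\sum_jw^j_n\Pi_j,\qquad a_n=\frac{\alpha_n}{w^{j_n}_{n+1}},\qquad b_n=\frac{\beta_n}{w^{j_n}_{n+1}},\qquad \mu_n=1+\max_{k\le n}\|\theta_k\|.$$

These quantities are $\mathcal F_n$-measurable. We have $\alpha_n\le a_n\le\alpha_n/\varepsilon$, and $a_n\le b_n\le1$ for large $n$.

**The averaged model.** Let $g_n(\theta)=F(\theta_n)+J_n(\theta-\theta_n)$ be the tangent at step $n$. Define affine maps by

$$\ell_0=g_0,\qquad \ell_{n+1}=\ell_n+b_nP_n(g_n-\ell_n).$$

Let $B_n$ be the linear part of $\ell_n$, and put $h_n=\ell_n(\theta_n)$. By (a), (c) and induction,

$$B_n\in\mathcal A,\qquad F(\theta)-\ell_n(\theta)\in L\quad\text{for all }\theta.\tag{1}$$

Moreover, $W_{n+1}B_{n+1}=(1-\beta_n)W_nB_n+\beta_nP_nJ_n$. Hence $E_n=\hat A_n-W_nB_n$ satisfies

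$$E_{n+1}=(1-\beta_n)E_n+\beta_n(A_{n+1}-P_nJ_n).$$

Lemma D.1 gives $\|E_n\|=O(n^{-\rho/3})$ almost surely. Since $\mathcal A$ is a compact set of invertible matrices, $\hat A_n$ is eventually invertible with bounded inverse. From then on,

$$(B_{n+1}+W_{n+1}^{-1}E_{n+1})(\theta_{n+1}-\theta_n)=-a_nf_{n+1}.$$

Let $\nu_{n+1}=f_{n+1}-P_nF(\theta_n)$. We use the identity

$$h_{n+1}=h_n+b_nP_n(F(\theta_n)-h_n)+B_{n+1}(\theta_{n+1}-\theta_n)$$

and the bound $\|B_{n+1}-B_n\|=O(\beta_n)$. They give

$$h_{n+1}=h_n-a_nP_nh_n+(b_n-a_n)P_n(F(\theta_n)-h_n)+p_n,\tag{2}$$

$$\theta_{n+1}=\theta_n-a_nB_n^{-1}P_nF(\theta_n)+q_n.\tag{3}$$

Here $p_n$ and $q_n$ differ from $-a_n\nu_{n+1}$ and $-a_nB_n^{-1}\nu_{n+1}$, respectively, by $O(\alpha_nn^{-\rho/3}\|f_{n+1}\|)$.

**Lemma A.1.** *Almost surely, there are numbers $\tau_n\to0$ with $\sum_n\alpha_n\tau_n<\infty$ such that, for large $n$ and all $N\ge n$,*

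$$\Big\|\sum_{k=n}^{N-1}p_k\Big\|\le\mu_N\tau_n,\qquad \Big\|\sum_{k=n}^{N-1}q_k\Big\|\le\mu_N\tau_n.$$

*Proof.* First consider $\sum p_k/\mu_k$ and $\sum q_k/\mu_k$. Multiply their martingale parts by the predictable indicator of $w^{j_k}_{k+1}\ge\varepsilon$, which changes nothing on our event. The increments then have second moments $O(\alpha_k^2)$. By Doob's inequality, the largest partial sum starting at $n$ has expectation $O(n^{-1/2})$.

The remaining parts are bounded by a constant times $\sum_{k\ge n}\alpha_kk^{-\rho/3}\|f_{k+1}\|/\mu_k$. This sum has expectation $O(n^{-\rho/3})$.

So both series converge almost surely. If $t_n$ is the supremum of the norms of their partial sums starting at $n$, then $t_n\to0$ and $\sum\alpha_nt_n<\infty$. Since $\mu_k$ is nondecreasing, summation by parts proves the claim with $\tau_n=2t_n$. ∎

**The negative part of the gap is summable.** Let $D_j(v)$ be the distance from block $j$ of $v$ to $L_j$, and put $D=\sum_jD_j$. Each $D_j$ is sublinear and 1-Lipschitz, and does not increase when an element of $L$ is added.

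**Lemma A.2.** *There are numbers $\epsilon_n\ge\tau_n$ with $\epsilon_n\to0$ such that, for large $n$ and all $N\ge n$,*

$$D(h_N)+\sum_{k=n}^{N-1}a_kD_{j_k}(h_k)\le D(h_n)+\mu_N\epsilon_n.$$

*Proof.* Set $y_k=h_k+\sum_{i=k}^{N-1}p_i$. Then $y_N=h_N$ and $\|y_k-h_k\|\le\mu_N\tau_k$. By (1) and (2), only block $j=j_k$ changes from $y_k$ to $y_{k+1}$. On that block,

$$y_{k+1}\in(1-a_k)y_k+a_k(y_k-h_k)+L_j.$$

Consequently,

$$D_j(y_{k+1})\le(1-a_k)D_j(y_k)+a_k\mu_N\tau_k\le D_j(y_k)-a_kD_j(h_k)+2a_k\mu_N\tau_k.$$

Sum over $k$ and take $\epsilon_n=|I|\tau_n+2\sum_{k\ge n}a_k\tau_k$. ∎

**The iterates are bounded.** Let $\Gamma=\max_{A\in\mathcal A}\|A^{-1}\|$. By (1), we can write $P_kF(\theta_k)=l_k+e_k$ with $l_k\in L$ and $\|e_k\|\le D_{j_k}(h_k)$. Then (3) and (b) give

$$\theta_N-\theta_n=v+r,\qquad v=-\sum_{k=n}^{N-1}a_kB_k^{-1}l_k\in K,\qquad \|r\|\le\Gamma D(h_n)+(\Gamma+1)\mu_N\epsilon_n.$$

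Applying (1) at $\theta^*$ gives $-B_N(\theta^*-\theta_N)\in h_N+L$. Therefore

$$\theta^*-\theta_N=v'+r',\qquad v'\in K,\qquad\|r'\|\le\Gamma D(h_N)\le\Gamma\big(D(h_n)+\mu_N\epsilon_n\big).$$

Since $K$ is closed, convex and pointed, some linear form $\lambda$ satisfies $\lambda(x)\ge\|x\|$ on $K$. Adding the two decompositions yields

$$\|v\|\le\sum_{k=n}^{N-1}a_k\|B_k^{-1}l_k\|\le\lambda(v+v')\le\|\lambda\|\big(\|\theta^*-\theta_n\|+\|r\|+\|r'\|\big).\tag{4}$$

Thus $\|\theta_N\|\le C_n+C'\mu_N\epsilon_n$, where $C_n$ does not depend on $N$, and $C'$ depends on neither $n$ nor $N$. Fix $n$ with $C'\epsilon_n\le1/2$. Then $\mu_N\le\max\{\mu_n,\,1+C_n+\mu_N/2\}$ for every $N\ge n$, so $\mu_N$ is bounded.

**The iterates converge to the root.** Lemma A.2 and (4) now give

$$\sum_ka_k\|P_kF(\theta_k)\|<\infty.\tag{5}$$

By Lemma A.1, $\sum q_k$ converges. Hence (3) shows that $\theta_n$ has a limit $\theta_\infty$. For each block $j$,

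$$\alpha_k1_{j_k=j}=\alpha_kw^j_k+\frac{\alpha_k}{\beta_k}(w^j_{k+1}-w^j_k).$$

The first term has an infinite sum by (H2). The second has bounded partial sums, because $\alpha_k/\beta_k$ is nonincreasing and $w_k^j\in[0,1]$. Therefore $\sum_{k:\,j_k=j}a_k=\infty$. By (5) and continuity, $\Pi_jF(\theta_\infty)=0$ for all $j$. Uniqueness of the root proves Theorem 4.1. ∎

## B. Convergence of Zap Q-Learning

*Proof of Corollary 4.2.* Let $T$ be the Bellman operator and $F(Q)=TQ-Q$. Take $K=L=\mathbb R_+^d$ and $\mathcal A=\{\gamma M-\mathrm{Id}: M\text{ substochastic}\}$. Condition (a) is immediate, and (b) follows from the Neumann series. If $P^\phi$ is the transition matrix on pairs under a greedy policy $\phi$, then $\gamma P^\phi-\mathrm{Id}$ is a subgradient. The observations have the required conditional means, so Theorem 4.1 applies.

Under either exploration rule, there are $m$ and $p>0$ such that each pair is visited in the next $m$ steps with conditional probability at least $p$. Lemma D.2 gives (H2). ∎

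*Proof of Corollary 4.3.* Use one block, and regard $z_n$ as part of the observation made after $\mathcal F_n$. For a randomized stationary policy $\pi$, put

$$\Psi_\pi=\int\mu(ds)\sum_a\pi(a\mid s)\psi(s,a)^\top,$$

so that $\psi^\top\Psi_\pi\theta=P^\pi(\psi^\top\theta)$. If $\phi$ is greedy for $\psi^\top\theta$, the mean observations are

$$F(\theta)=\Sigma(\theta_r+\gamma\Psi_\phi\theta-\theta),\qquad J=\Sigma(\gamma\Psi_\phi-\mathrm{Id}).$$

Take $K=\{\theta:\psi^\top\theta\ge0\text{ everywhere}\}$ and $L=\Sigma K$. Let $\mathcal A$ be the closure of the convex set $\{\Sigma(\gamma\Psi_\pi-\mathrm{Id})\}$. Invertibility of $\Sigma$ makes $K$ pointed and makes $\sup_z|\psi(z)^\top\theta|$ a norm.

Each $\Psi_\pi$, and each limit of such matrices, is nonexpansive in this norm and preserves $K$. The Neumann series gives invertibility and (b). If $\phi'$ is greedy for $\psi^\top\theta'$, then

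$$F(\theta')-F(\theta)-J(\theta'-\theta)=\gamma\Sigma(\Psi_{\phi'}-\Psi_\phi)\theta'\in L,$$

which is (c). Finally, $\theta\mapsto\theta_r+\gamma\Psi_\phi\theta$ represents $T$ and is a contraction. So $F$ is continuous and has a root representing $Q^*$. Apply Theorem 4.1. ∎

## C. Divergence and Cycling

### C.1. Passes in Deterministic Problems

Both examples are noise-free, with one coordinate per block and $a_n=b_n/\eta$. Each coordinate $z$ has finitely many *options* $o$. An option has value $r_o+\gamma\theta_{\sigma(o)}$, or $r_o$ if it has no successor $\sigma(o)$. Then $F_z(\theta)+\theta_z$ is the maximum or the minimum of these values.

Give each $z$ a distribution $x_z$ on its options, and let $M$ be the induced substochastic matrix. Start from $\hat A_0=W_0(\gamma M-\mathrm{Id})$. This form is preserved. A step at $z$ moves $x_z$ by a fraction $b_n$ towards an optimal option, and then adds

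$$a_n(\mathrm{Id}-\gamma M)^{-1}e_zF_z(\theta)$$

to $\theta$, using the new $M$.

The *offset* $\kappa_z$ is $\theta_z$ minus the $x_z$-average of the option values. The *state* $(x,\kappa)$ determines $\theta$ continuously. A step at $z$ changes only $x_z$ and $\kappa_z$. We say that $z$ *points to* an option if $x_z$ is concentrated on it.

**Schedules.** Let $\hat w^z_n=w^z_n/\prod_{k<n}(1-\beta_k)$. A step at $z$ divides $\hat w^z$ by $1-b_n$ and leaves the other weights unchanged. Each coordinate has a target level, initially $1/|I|$. A *pass at $z$ with factor $\Lambda$* multiplies its target by $\Lambda$, then samples $z$ until $\hat w^z$ reaches the target. Passes end because $\sum\beta_n=\infty$.

Our schedules are periodic, and every coordinate receives the same total factor $\Lambda_*$ per period. As long as $b_n\le1/2$, the weights stay within a ratio $2\Lambda_*$ of each other. Then $w^z_n\ge1/(2\Lambda_*|I|)$ and $b_n\le2\Lambda_*|I|\eta/n_0$. By induction, these bounds hold forever when $n_0$ is large. So (H2) holds. Moreover, as $n_0\to\infty$, the steps are uniformly small and each realized factor tends to its nominal value.

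**Long passes.** During a pass at $z$, the equations defining the other offsets are fixed. Hence $\theta=\Phi(q)$, where $q=\theta_z$ and $\Phi$ is affine. Its slopes are discounted hitting probabilities of $z$, so they lie in $[0,1]$. The function $G(q)=F_z(\Phi(q))$ therefore has difference quotients in $[-1,-(1-\gamma)]$. It has a unique root $q^*$, which depends continuously on the state.

An *ideal pass* sets $\kappa_z=0$ and points $z$ to an optimal option at $\Phi(q^*)$. It results in $\theta=\Phi(q^*)$.

**Lemma C.1.** *Fix a bounded set of states and $\delta,\delta'>0$. For large $\Lambda$, and then large $n_0$, any pass at $z$ with factor at least $\Lambda/2$ from one of these states ends with $|\kappa_z|\le\delta$. If one option beats all others by $\delta'$ at $\Phi(q^*)$, it ends with weight at least $1-\delta$.*

*Proof.* A step adds $a_nR\,G(q)$ to $q$, where $R\in[1,1/(1-\gamma)]$ is a diagonal entry of $(\mathrm{Id}-\gamma M)^{-1}$. For $a_n\le1-\gamma$, it multiplies $q-q^*$ by a number in $[0,1-(1-\gamma)a_n]$.

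Split the pass into two parts with realized factors at least $\Lambda^{1/3}$. In the first part $\sum b_n\ge\frac16\log\Lambda$, so $|q-q^*|$ shrinks by a factor at most $\Lambda^{-(1-\gamma)/(6\eta)}$. Every option selected in the second part is then within $o(1)$ of optimal at $\Phi(q^*)$, where the optimal value is $q^*$. These options end with total weight at least $1-\Lambda^{-1/3}$. Both claims follow. ∎

### C.2. Proof of Theorem 6.1

**The MDP.** A central state has actions $u_i$, for $i\in\mathbb Z/4$. Action $u_i$ leads to state $i$, whose two actions $v_i,v_i'$ return to the center. All rewards are zero, so $Q^*=0$. The options of $u_i$ are $v_i$ and $v_i'$. The options of $v_i$ and $v'_i$ are $u_0,\dots,u_3$.

Since $\eta<1$, the number $c=\frac12-2^{-1/\eta}$ is positive. Choose $\gamma<1$ with $\gamma^2(1+c)>1$.

For $H>0$, let $\mathcal C_t(H)$ be the set of states in which:

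- each $v_i$ and $v'_i$ points to $u_i$, except that $v_{t+1}$ points to $u_{t-1}$;
- $u_{t+1}$ points to $v_{t+1}$;
- $u_t$ has offset $(1-\gamma^2)H$, and all other offsets vanish.

In such a state, $\theta(u_t)=H$ and $\theta(u_i)=0$ for $i\ne t$.

**One ideal stage.** From $\mathcal C_0(H)$, perform the following passes. All are ideal except the fourth, which is taken in the limit of small steps.

| Pass | Pair | Factor | Result |
|---|---|---|---|
| 1 | $v_2$ | $\Lambda$ | points to $u_0$ |
| 2 | $u_2$ | $\Lambda$ | points to $v_2$, and $\theta(u_2)=\gamma^2H$ |
| 3 | $v'_1$ | $\Lambda$ | points to $u_0$ |
| 4 | $u_1$ | $2$ | distribution $(\frac12,\frac12)$, offset $c\gamma^2H$ |
| 5 | $v_1$ | $\Lambda$ | points to $u_1$ |
| 6 | $v'_1$ | $\Lambda$ | points to $u_1$ |
| 7 | $u_0$ | $\Lambda/2$ | offset $0$ |

In passes 1 and 3, at $\Phi(q^*)$ we have $\theta(u_0)=H$, and the other $\theta(u_i)$ are at most $\gamma^2H$. In pass 2, the options are worth $\gamma^2H$ and $\gamma^4H$.

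In pass 4, the options are worth $0$ and $\gamma^2H$ throughout, and $R=1$. Each step multiplies $G$ by $1-b_n/\eta$, while $\prod(1-b_n)\to1/2$. So $\theta(u_1)$ ends at $\gamma^2H(1-2^{-1/\eta})$. Subtracting the average option value $\gamma^2H/2$ gives the stated offset.

In passes 5 and 6, the values of $\theta(u_1)$ at $\Phi(q^*)$ are, respectively,

$$\frac{\gamma^2(1+2c)}{2-\gamma^2}H\qquad\text{and}\qquad H'=\frac{c\gamma^2}{1-\gamma^2}H.$$

Both exceed $H$ because $\gamma^2(1+c)>1$. So $u_1$ is the unique optimal option. After pass 7, the state belongs to $\mathcal C_1(H')$.

**The actual trajectory.** Call a state *$\delta$-close* to $\mathcal C_t(H)$ if $u_t$ has offset $(1-\gamma^2)H$, the other offsets are at most $\delta H$ in absolute value, and each prescribed option has weight at least $1-\delta$. By homogeneity we may take $H=1$.

Start $\delta$-close to $\mathcal C_0(1)$. In pass 4, the option values now have slopes $O(\delta)$ and $R=1+O(\delta)$. Its result therefore differs from the table by $O(\delta)+o(1)$ as $n_0\to\infty$. All comparisons in passes 1 to 6 are strict, uniformly over the unprescribed distributions. They persist for small $\delta$.

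Choose first $\delta$, then $\Lambda$, then $n_0$. By Lemma C.1, each long pass leaves an error at most $\delta$ in its own coordinate. It does not change the other distributions or offsets. The stage thus ends $\delta$-close to $\mathcal C_1(H'')$, with $H''\ge(H+H')/2$.

Repeat with indices shifted. Over four stages every pair receives the factor $\Lambda^2$, so (H2) holds. The scale $H$ grows geometrically. Since the offsets are bounded by $2\|\theta\|$, the iterates are unbounded. ∎

### C.3. Proof of Theorem 6.2

Number the two options of each coordinate in the order of (G). Start with first options and zero offsets, and repeat passes at $2,1,3$ with a common factor $\Lambda$. The ideal passes produce the following cycle, with values rounded.

| Pass at | Options | $\theta=\Phi(q^*)$ | Value of the rejected option |
|---|---|---|---|
| 2 | $(1,2,1)$ | $(3,\ 5.26,\ 4.74)$ | $0$ |
| 1 | $(2,2,1)$ | $(4.74,\ 5.26,\ 4.74)$ | $3$ |
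| 3 | $(2,2,2)$ | $(-2.66,\ -2.95,\ -4.39)$ | $-2.66$ |
| 2 | $(2,1,2)$ | $(0,\ 0,\ -2)$ | $-0.8$ |
| 1 | $(1,1,2)$ | $(3,\ 0,\ 0.7)$ | $0$ |
| 3 | $(1,1,1)$ | $(3,\ 0,\ 0)$ | $0.7$ |

The two nontrivial values of $\theta_2$ are $1/(1-\gamma^2)$ and $(1-2\gamma)/(1-\gamma^3)$. In each row, the selected option is strictly better for the player who chooses it. This persists in a $\delta$-neighborhood of each of the six states.

By Lemma C.1, for large $\Lambda$ and $n_0$, each pass maps one neighborhood into the next. For small $\delta$, we get $\theta_2>5$ and $\theta_2<-2$ infinitely often. ∎

## D. Technical Lemmas

Put $c_{n,k}=\beta_k\prod_{k<i<n}(1-\beta_i)$ for $k<n$.

**Lemma D.1 (Averaged noise).** *Under (H1), $\prod_{i<n}(1-\beta_i)=O(1/n)$ and $\max_kc_{n,k}=O(n^{-\rho})$. For bounded martingale differences $\zeta_k$, almost surely*

$$\sum_{k<n}c_{n,k}\zeta_{k+1}=O(n^{-\rho/3}).$$

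*Proof.* Eventually $\beta_i\ge1/(i+n_0)$, so $\prod_{k<i<n}(1-\beta_i)\le C(k+1)/n$. Together with $\beta_k\le C(k+1)^{-\rho}$, this gives the first two bounds. Since $\sum_kc_{n,k}\le1$, we get $\sum_kc_{n,k}^2=O(n^{-\rho})$. The Azuma–Hoeffding inequality and the Borel–Cantelli lemma finish the proof. ∎

**Lemma D.2 (Coverage).** *Assume (H1) with $\beta_n=\eta\alpha_n^\rho$. Suppose that*

$$\mathbb P\big(j\in\{j_{n+1},\dots,j_{n+m}\}\mid\mathcal F_n\big)\ge p>0$$

*for all $n$ and $j$. Then (H2) holds almost surely.*

*Proof.* Cut time into windows $(im,(i+1)m]$. Let $\chi_i$ indicate that $j$ is sampled in window $i$, and let $\underline c_{n,i}$ be the smallest weight $c_{n,k}$ in that window. Then $w^j_n\ge\sum_i\underline c_{n,i}\chi_i$, where the sum is over complete windows.

The weights in one window differ by a bounded factor $C$. Lemma D.1 therefore gives $\sum_i\underline c_{n,i}\ge(1-o(1))/(Cm)$ and $\sum_i\underline c_{n,i}^2=O(n^{-\rho})$. Applying Azuma–Hoeffding and Borel–Cantelli to $\chi_i-\mathbb E[\chi_i\mid\mathcal F_{im}]$ yields $\liminf_n w_n^j\ge p/(Cm)$ almost surely. Every $w_n^j$ is positive, so (H2) follows. ∎
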